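\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Iterated planar contact manifolds from presentations]{Iterated planar contact manifolds\\ from group presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acu, Etnyre, and Ozbagci showed that every finitely presented group is the fundamental group of an iterated planar contact manifold of any odd dimension greater than three. We give a short proof in which the open book is read off from an arbitrary presentation by a single substitution. The same substitution, with one central letter added, shows that every subcritically Stein fillable contact $5$--manifold is iterated planar. This replaces their case-by-case treatment of such manifolds and removes its restrictions.
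\end{abstract}

\maketitle

\section{Introduction}

By the work of Giroux \cite{Giroux}, every closed contact manifold is supported by an open book with Weinstein pages. In dimension three, pages of genus zero impose strong restrictions. For instance, the minimal strong fillings of a planar contact manifold are all Lefschetz fibrations with planar fibers \cite{Wendl}. Acu \cite{Acu} carried the notion of planarity to higher dimensions by asking that the page be a Lefschetz fibration whose fiber is again a Lefschetz fibration, and so on down to a planar surface. The resulting \emph{iterated planar} contact manifolds satisfy the Weinstein conjecture \cite{Acu}, and their symplectic fillings have connected boundary \cite{AM}.

Acu, Etnyre, and Ozbagci \cite{AEO} proved that this class is nevertheless large. In this article we give simpler proofs of two of their results in this direction:
\begin{itemize}
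\item the realization of all finitely presented groups, and
\item the iterated planarity of subcritically fillable contact $5$--manifolds.
\end{itemize}

\subsection{Fundamental groups}

Our main goal is the following result, which is Theorem~1.4 of \cite{AEO}.

\begin{theorem}[Acu--Etnyre--Ozbagci 2020, \cite{AEO}]\label{groups}
For every finitely presented group $G$ and every $n\geq 2$, some iterated planar contact manifold of dimension $2n+1$ has fundamental group isomorphic to $G$.
\end{theorem}

The proof in \cite{AEO} quotes a result of Ghiggini, Golla, and Plamenevskaya \cite[Proposition~6.1]{GGP}, which provides a planar Lefschetz fibration with fundamental group $G$, and then takes products with disks. The work lies in the quoted result. There a presentation of $G$ is rewritten step by step until every relator can be drawn as a simple closed curve on a disk with holes.

We keep the products from \cite{AEO} and the curves from \cite{GGP}, but we do not assume the quoted result, and no rewriting process is needed. If each \emph{occurrence} of a letter in the relators is given its own generator, then all the relators become simple curves at once (Lemma~\ref{subst}). Naming letters by new generators is a familiar use of Tietze transformations; the point is that here it does the whole job. The complete proof consists of Construction~\ref{curves} and Section~\ref{general}.

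\subsection{Subcritically fillable contact $5$--manifolds}

Since the substitution is explicit, one can follow framings through it. This gives our second result.

\begin{theorem}\label{subcrit}
Every connected subcritical Weinstein domain of dimension $6$ is deformation equivalent to $W\times D^2$ for a Weinstein domain $W$ that admits a planar Lefschetz fibration. Hence every subcritically Stein fillable contact $5$--manifold $(M,\xi)$ is iterated planar.

If moreover $H^2(M;\Z)$ is infinite, then $M$ carries infinitely many pairwise non-contactomorphic contact structures that are subcritically Stein fillable and iterated planar.
\end{theorem}

This contains all three parts of \cite[Theorem~1.7]{AEO}. That theorem covers $S^1\times S^4$, cyclic fundamental groups of odd order, and half of the structures when the order is even. For other groups it finds an iterated planar structure only in the homotopy class of $\xi$. Its proof uses the classification of Ding, Geiges, and Zhang \cite{DGZ}, Cieliebak's splitting theorem \cite{Cieliebak}, Onaran's theorem on links in planar pages \cite{Onaran}, Wendl's theorem \cite{Wendl}, and planarity results for lens spaces and Seifert fibered spaces. We use none of these. Besides the substitution, we need only handle cancellation and the $h$--principle for isotropic circles. The idea that this $h$--principle reduces subcritical handle attachment in dimension $6$ to homotopy data is not new; see \cite{DGvK,DGZ}.

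\begin{remark}
Theorem~\ref{subcrit} answers \cite[Question~1.9]{AEO} in dimension $5$. In particular, the manifolds proposed as counterexamples in \cite[Remark~1.8]{AEO} are iterated planar.
\end{remark}

Our argument uses that subcritical handles in dimension $6$ have index at most $2$, so it leaves the rest of that question open.

\begin{question}[\cite{AEO}]
Is a subcritically Stein fillable contact manifold of dimension at least $7$ always iterated planar?
\end{question}

\begin{remark}
The main result of \cite{AEO} on \emph{projective} open books, Theorem~1.19 there, is independent of the above, and we do not simplify its construction of caps. As literally stated, it follows for all $n$ from the existence of caps \cite{ConwayEtnyre,Lazarev}: blowing up a point, and then $n$ points of the exceptional divisor, produces an embedded $\C P^2\#_n\overline{\C P}^2$. However, this moves the difficulty into \cite{ConwayEtnyre,Lazarev}, and it loses the trivial normal bundle that the construction in \cite{AEO} provides.
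\end{remark}

\section{Iterated planar contact manifolds}\label{background}

In this section we recall the definition and describe the Lefschetz fibrations that we will use. Corners are rounded without further mention.

\subsection{Open books and Lefschetz fibrations}

All Lefschetz fibrations are exact symplectic Lefschetz fibrations over $D^2$. As in \cite{AEO}, the set of critical points may be empty.

\begin{definition}
A Lefschetz fibration on a $4$--dimensional Liouville domain is \emph{iterated planar} if its regular fiber has genus zero. In higher dimensions, a Lefschetz fibration is \emph{iterated planar} if its regular fiber admits an iterated planar Lefschetz fibration. A closed contact manifold of dimension at least $5$ is \emph{iterated planar} if it has a supporting open book whose Weinstein page admits an iterated planar Lefschetz fibration.
\end{definition}

We need two standard constructions; see \cite[Section~6.2]{GP} and \cite{DGvK}.

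\begin{enumerate}
\item[(A)] Let $(P,\lambda)$ be a Weinstein surface and let $c_1,\dots,c_m$ be simple closed curves in $P$ with $\int_{c_j}\lambda=0$. They lift to Legendrian knots in $P\times\partial D^2$ lying over disjoint short arcs of $\partial D^2$. Attaching Weinstein $2$--handles to $P\times D^2$ along these knots gives a Weinstein domain that admits a Lefschetz fibration with fiber $P$ and vanishing cycles $c_1,\dots,c_m$.
\item[(B)] If $X$ is a Weinstein domain, then so is $X\times D^2$. Its handles are the products of those of $X$ with $D^2$, and they have the same indices. The projection to $D^2$ is a Lefschetz fibration with fiber $X$ and no critical points. The contact boundary of $X\times D^2$ is supported by the open book with page $X$ and identity monodromy.
\end{enumerate}

\subsection{Planar Lefschetz fibrations from increasing words}

\begin{definition}
A word in ordered generators $x_1<\dots<x_N$ is \emph{increasing} if it has the form $x_{i_1}\cdots x_{i_s}$ with $s\geq1$ and $i_1<\dots<i_s$.
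\end{definition}

\begin{construction}\label{curves}
Let $P_N\subset\C$ be a disk with $N$ holes in a horizontal row, and let $\alpha_i$ be the arc running straight down from the $i$th hole to the outer boundary. Give $P_N$ a Weinstein structure with one $0$--handle and $N$ $1$--handles whose cocores are the $\alpha_i$. Then $\pi_1(P_N)$ is the free group $F(x_1,\dots,x_N)$, where $x_i$ records a crossing of $\alpha_i$ from left to right.

Given an increasing word $w=x_{i_1}\cdots x_{i_s}$, let $c_w$ be the curve that travels from left to right, passing below the holes $i_1,\dots,i_s$ and above the others, and then returns above all the holes; see Figure~\ref{fig}. It is a counterclockwise simple closed curve. It crosses $\alpha_{i_1},\dots,\alpha_{i_s}$ once each, in this order, and misses the other arcs. So it represents $w$.

Both sides of $c_w$ contain an end of the completion of $P_N$. By pushing a small arc of $c_w$ out along one of these ends, away from the $\alpha_i$, we can change $\int_{c_w}\lambda$ by any amount. After enlarging $P_N$ we may therefore assume that this integral is zero.

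Thus (A) assigns to any list of increasing words $w_1,\dots,w_m$ a Weinstein domain $W(w_1,\dots,w_m)$ that admits a Lefschetz fibration with planar fiber $P_N$. By van Kampen's theorem,
\begin{equation}\label{pi1}
\pi_1\bigl(W(w_1,\dots,w_m)\bigr)=\langle x_1,\dots,x_N\mid w_1,\dots,w_m\rangle .
\end{equation}
\end{construction}

\begin{figure}[htb]
\begin{tikzpicture}[scale=1]
\draw[rounded corners=14pt] (0,-1.2) rectangle (6,1.4);
\foreach \i in {1,...,5}{
  \draw (\i,0) circle (.15);
  \draw[dashed] (\i,-.15)--(\i,-1.2) node[below]{$\alpha_{\i}$};}
\draw[thick,red,rounded corners=6pt] (.5,1)--(.5,-.5)--(1.5,-.5)--(1.5,.5)--(2.5,.5)--(2.5,-.5)--(4.5,-.5)--(4.5,1)--cycle;
\end{tikzpicture}
\caption{The curve $c_w\subset P_5$ for $w=x_1x_3x_4$.}
\label{fig}
\end{figure}

\section{Fundamental groups of iterated planar contact manifolds}\label{general}

In view of \eqref{pi1}, we want a presentation of $G$ whose relators are increasing.

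\begin{lemma}\label{subst}
Every finitely presented group has a finite presentation, on ordered generators, in which all relators are increasing.
\end{lemma}

\begin{proof}
Let $G=\langle a_1,\dots,a_k\mid r_1,\dots,r_m\rangle$, with no $r_j$ empty. Write the relators one after another as a string of letters $\ell_1,\dots,\ell_L\in\{a_1^{\pm1},\dots,a_k^{\pm1}\}$, and let $I_j$ be the interval of positions occupied by $r_j$. Take the generators
\[
a_1<\dots<a_k<b_1<\dots<b_k<y_1<\dots<y_L
\]
and, for all $i$, $p$, and $j$, the increasing relators
\[
a_ib_i,\qquad
\begin{cases} b_iy_p&\text{if }\ell_p=a_i,\\ a_iy_p&\text{if }\ell_p=a_i^{-1},\end{cases}
\qquad \prod_{p\in I_j}y_p .
\]
The first family says that $b_i=a_i^{-1}$, and the second then says that $y_p=\ell_p$. Eliminating the $b_i$ and the $y_p$ turns the third family into $r_1,\dots,r_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
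Apply Construction~\ref{curves} to the relators given by Lemma~\ref{subst}. This yields a planar Lefschetz fibration on a Weinstein domain $W$ with $\pi_1(W)\cong G$. Set
\[
X=W\times (D^2)^{n-2},\qquad M=\partial(X\times D^2).
\]
By (B), projecting onto the disk factors one at a time gives $X$ an iterated planar Lefschetz fibration, and $X$ is the page of an open book supporting the contact $(2n+1)$--manifold $M$. So $M$ is iterated planar.

The handles of $X\times D^2$ have index at most $2$. Turned upside down, they build $X\times D^2$ from a collar of $M$ using handles of index at least $2n\geq4$. Hence $M$ is connected and $\pi_1(M)\cong\pi_1(X\times D^2)\cong G$.
\end{proof}

\begin{example}
For $\Z^2=\langle a_1,a_2\mid a_1a_2a_1^{-1}a_2^{-1}\rangle$, the fiber is a disk with eight holes, and the vanishing cycles are the curves of the words
\[
a_1b_1,\quad a_2b_2,\quad b_1y_1,\quad b_2y_2,\quad a_1y_3,\quad a_2y_4,\quad y_1y_2y_3y_4 .
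\]
\end{example}

\section{Subcritically fillable contact manifolds in dimension 5}\label{five}

We now repeat the substitution while keeping track of framings. We use the following standard facts.

\begin{enumerate}
\item[(C)] Up to deformation equivalence, the result of attaching Weinstein handles depends only on the framed isotropic isotopy class of the attaching link. Deformation equivalent domains have contactomorphic boundaries. If the attaching sphere of a $k$--handle meets the belt sphere of a $(k-1)$--handle transversely in one point, then the cobordism formed by the two handles is Weinstein homotopic to one without critical points. See \cite{Weinstein} and \cite[Chapters~11 and~12, especially Proposition~12.22]{CE}.
\item[(D)] (Gromov's $h$--principle; see \cite[Theorem~7.11]{CE}.) Let $f_s$, $s\in[0,1]$, be a smooth isotopy between two isotropic links in a contact $5$--manifold $(Y,\xi)$. Suppose that the velocity vectors of the links $f_s$ can be deformed into $\xi$ through nonzero vectors, keeping them fixed for $s=0,1$. Then $f_s$ is homotopic, relative to its ends, to an isotropic isotopy.
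\end{enumerate}

\subsection{Two-handles in dimension 6}

Let $U$ be a connected subcritical Weinstein domain of dimension $6$, with Liouville field $Z$. As above, $U$ is built from $\partial U$ with handles of index at least $4$, so the pair $(U,\partial U)$ is $3$--connected. Let $\widehat U\to U$ be the circle bundle of $\Lambda^3_{\C}TU$, for any compatible almost complex structure.

A Weinstein $2$--handle is attached along a \emph{framed isotropic knot}. This is an isotropic knot $K\subset\partial U$ together with a nowhere zero section $e$ of its conformal symplectic normal bundle, which is a complex line bundle. Orient $K$ and let $K'$ be its velocity. The vectors $Z,K',e$ span a Lagrangian subspace, so $Z\wedge K'\wedge e$ is nowhere zero and defines a lift $\widehat K\subset\widehat U$ of $K$. We call the conjugacy class of $\widehat K$ in $\pi_1(\widehat U)$ the \emph{class} of the handle. Two properties follow from the definition.

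\begin{enumerate}
\item[(i)] For fixed $K$, homotopy classes of framings correspond bijectively to homotopy classes of lifts of $K$.
\item[(ii)] The lift $\widehat K$ becomes null-homotopic once the handle is attached. Indeed, $Z\wedge K'$ extends over the isotropic core disk as an area element, and $e$ extends as a trivialization of the symplectic normal bundle of the core.
\end{enumerate}

The next lemma is a form of the known flexibility of isotropic circles \cite{DGvK,DGZ}.

\begin{lemma}\label{classes}
Up to deformation equivalence, the domain obtained by attaching $2$--handles to $U$ depends only on the list of their classes.
\end{lemma}

\begin{proof}
Let $L_0$ and $L_1$ be framed isotropic links with the same classes. Their lifts are homotopic in $\widehat U$, and by $3$--connectivity we may take the homotopy to lie over $\partial U$. By general position in the $5$--manifold $\partial U$, we may assume that it projects to a smooth isotopy $f_s$ from $L_0$ to $L_1$.

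The velocity directions of the links $f_s$ form a section of an $S^4$--bundle over the surface $L_0\times[0,1]$. Over the boundary, this section lies in the $S^3$--subbundle given by the contact structure. Since $\pi_i(S^4,S^3)=0$ for $i\leq2$, the hypothesis of (D) holds. So $f_s$ is homotopic, relative to its ends, to an isotropic isotopy.

Carry the framing of $L_0$ along this isotopy. By the homotopy lifting property, the resulting lift of $L_1$ is homotopic, through lifts of $L_1$, to the given one. By (i) the two framings of $L_1$ are homotopic, and (C) applies.
\end{proof}

Put $U_N=P_N\times D^2\times D^2$. As a subset of $\C^3$ it has a trivialized tangent bundle, so $\widehat U_N=U_N\times S^1$ and
\[
\pi_1(\widehat U_N)=F(x_1,\dots,x_N)\times\langle t\rangle,
\]
where $t$ is the class of the positively oriented circle fiber.

\begin{lemma}\label{rot}
The domain $W(w_1,\dots,w_m)\times D^2$ is obtained from $U_N$ by attaching $2$--handles with classes $w_1t,\dots,w_mt$.
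\end{lemma}

\begin{proof}
The handle of a word $w$ is attached along the Legendrian lift $K$ of $c_w$, placed over the center of the last disk and framed by a constant vector $e$ tangent to that disk. Let $(r,\theta)$ be polar coordinates on the first disk, and let $Z_P$ be the Liouville field of $P_N$. The contact form on $P_N\times\partial D^2$ is $\lambda+C\,d\theta$ with $C>0$, so along $K$ we have
\[
Z=Z_P+\tfrac r2\,\partial_r,\qquad K'=c_w'-C^{-1}\lambda(c_w')\,\partial_\theta .
\]
Multiply the terms $Z_P$ and $\lambda(c_w')$ by a common parameter decreasing from $1$ to $0$. This deforms $(Z,K',e)$ through Lagrangian frames to $(\frac r2\partial_r,c_w',e)$. The vector $\partial_r$ does not wind, because $K$ lies over a short arc of $\partial D^2$. The vector $c_w'$ winds once, because $c_w$ is a counterclockwise simple closed curve in $\C$. So the class is $wt$.
\end{proof}

\subsection{The substitution with framings}

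\begin{proof}[Proof of Theorem~\ref{subcrit}]
Let $V$ be a connected subcritical Weinstein domain of dimension $6$. After ordering the handles by index and cancelling all but one of the $0$--handles, we may assume that $V$ is obtained from some $U_k$ by attaching $2$--handles. Let their classes be represented by
\[
R_1,\dots,R_m\in\Gamma=\pi_1(\widehat U_k)=F(a_1,\dots,a_k)\times\langle t\rangle .
\]
Every element of $\Gamma$ is a nonempty product of the letters $a_i$, $(a_it)^{-1}$, $t$, $t^{-1}$. So there is a string $\ell_1,\dots,\ell_L$ of such letters, divided into consecutive nonempty intervals $I_1,\dots,I_m$, with
\[
R_jt^{-1}=\prod_{p\in I_j}\ell_p .
\]
Take the $N=2k+2+L$ generators
\[
a_1<\dots<a_k<b_1<\dots<b_k<u<v<y_1<\dots<y_L .
\]
The \emph{defining words} are the words $a_ib_i$, $u$, $v$, and one word $d_p$ for each $p$, chosen as follows:
\[
\begin{array}{c|cccc}
\ell_p & a_i & (a_it)^{-1} & t & t^{-1}\\ \hline
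d_p & b_iy_p & a_iy_p & uvy_p & y_p
\end{array}
\]
All of these are increasing. Let $W_0$ be the domain that Construction~\ref{curves} assigns to the defining words. Let $W$ be the domain assigned to the defining words followed by the $m$ words $\prod_{p\in I_j}y_p$. We will show that $V$ is deformation equivalent to $W\times D^2$.

First we cancel handles in $U'=W_0\times D^2$. Taking the last letter gives a bijection from the defining words to the generators after $a_k$. Hence the last generator occurs in exactly one defining word, and it occurs there once. The belt sphere of the last $1$--handle is $\partial(\alpha_N\times D^2\times D^2)$. It meets the attaching circle of that word transversely in one point and misses the other attaching circles. So these two handles can be attached last, and they cancel by (C). Repeating this removes all the defining words and all the generators after $a_k$.

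Thus, up to Weinstein homotopy, $U'$ is the subdomain $U_k$ with a collar added. In particular, inclusion identifies $\pi_1(\widehat{U'})$ with $\Gamma$, and $V$ is deformation equivalent to $U'$ with $2$--handles of classes $R_1,\dots,R_m$ attached.

Next we compute in $\pi_1(\widehat{U'})=\Gamma$. By Lemma~\ref{rot} and (ii), we have $dt=1$ for every defining word $d$. This gives
\[
b_i=(a_it)^{-1},\qquad u=v=t^{-1},
\]
and then $y_p=\ell_p$ in each of the four columns of the table. By Lemma~\ref{rot} again, $W\times D^2$ is obtained from $U'$ by attaching $2$--handles with classes
\[
\Bigl(\prod_{p\in I_j}y_p\Bigr)t=\Bigl(\prod_{p\in I_j}\ell_p\Bigr)t=R_j .
\]
Lemma~\ref{classes} now shows that $V$ and $W\times D^2$ are deformation equivalent. By (B) and (C), the contact manifold $\partial V$ is supported by an open book with page $W$, so it is iterated planar. A subcritical Stein filling is a subcritical Weinstein domain, so the first two assertions are proved.

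For the last assertion, let $V$ fill $M$, and change the framing of the $j$th $2$--handle of $V$ by an even integer $2n_j$. The new domain is subcritical, and it is deformation equivalent to a subcritical Stein domain \cite[Theorem~13.5]{CE}. It is diffeomorphic to $V$, because $\pi_1(SO(4))=\Z/2\Z$. Up to an overall sign, $c_1(V)$ is represented by the cellular cochain whose value on the $j$th handle is the exponent of $t$ in $R_j$. As the $n_j$ vary, the first Chern class therefore runs through a coset of $2H^2(V;\Z)$.

Restriction gives an isomorphism $H^2(V;\Z)\cong H^2(M;\Z)$ that takes $c_1(V)$ to the Chern class of the contact structure. If this group is infinite, the coset contains non-torsion elements of arbitrarily large divisibility modulo torsion. This divisibility is a contactomorphism invariant, so we obtain infinitely many distinct contact structures on $M$. They are all iterated planar by the first part of the proof.
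\end{proof}

\end{document}
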